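\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Pierce--Birkhoff for splines follows from the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Lim proved that every spline, i.e., every continuous piecewise polynomial on a hyperplane partition of $\mathbb{R}^n$, is a finite maximum of finite minima of polynomials. We give an explicit formula of this form and verify it with the mean value theorem on a line segment. The formula also implies their effective bounds, with far fewer terms, and a small modification yields the optimal bound on the degrees.
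\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Pierce--Birkhoff conjecture asks whether maxima and minima are enough to build all continuous piecewise polynomials out of polynomials. Suppose that $f : \mathbb{R}^n \to \mathbb{R}$ is continuous and agrees with a polynomial of degree at most $d$ on each piece of a finite partition of $\mathbb{R}^n$. One calls $f$ a \emph{semialgebraic spline} if the pieces are semialgebraic, and a \emph{spline} if they are cut out by hyperplanes.

\begin{conjecture}[Pierce--Birkhoff]\label{conj:PB}
For every semialgebraic spline $f$ on $\mathbb{R}^n$ there are finitely many $f_{ij} \in \mathbb{R}[x_1,\dots,x_n]$ such that
\begin{equation}\label{eq:PB}
f=\max_{i=1,\dots,p}\min_{j=1,\dots,p'} f_{ij}.
\end{equation}
\end{conjecture}

A counterexample in this generality was recently found by Lai, Lim, and Ren \cite{LLR}. For splines, however, the statement holds for all $n$ and $d$, by a theorem of Lai and Lim \cite{LL}. This article gives a half-page proof of their theorem that needs only one-variable calculus.

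\subsection*{Brief history and prior proofs}
The problem goes back to Birkhoff and Pierce \cite{BP} and to Henriksen and Isbell \cite{HI}. Mah\'e \cite{Mahe} settled the case $n \le 2$, and the piecewise linear case may be found in \cite{Ovchinnikov}.

Lai and Lim gave two proofs for splines. The first \cite[Theorem~3.4]{LL} determines the separating ideal of each pair of chambers by separating their tangent cones, and then applies Madden's criterion \cite{Madden} on the real spectrum. The second \cite[Theorem~4.2]{LL} starts from the same ideals, refines the partition into a semialgebraic one, and constructs a polynomial for each pair of new chambers by a case analysis. For a partition by $b$ hyperplanes and fixed $n$, it gives
\begin{equation}\label{eq:old}
\deg f_{ij} \le 2d+1, \qquad p = p' = O\bigl(b^{2n^2}d^n\bigr).
\end{equation}

Another route passes through Courant functions, the piecewise linear hat functions that generate the algebra of splines on a simplicial complex \cite{Billera}. By homogenizing a spline and expanding it in the Courant functions of a fan, Hu and Xu \cite[Theorem~5.1]{HX} write it as a linear combination of powers of maxima of affine functions. One may deduce \eqref{eq:PB} from their result together with the theorem of \cite{HI} that functions of the form \eqref{eq:PB} are closed under sums and products. This route requires a simplicial refinement, the expansion, and a final conversion, and it does not directly give \eqref{eq:old}.

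\subsection*{Our contributions}
Let $g_i$ be the polynomial that agrees with $f$ on the $i$th chamber, and let $\ell_{i1} \ge 0, \dots, \ell_{ib} \ge 0$ be the affine inequalities that define the closure of this chamber. In Theorem~\ref{thm:main} we show that
\[
f = \max_{i} \, \min \bigl(g_i,\; g_i + w\ell_{i1},\; \dots,\; g_i + w\ell_{ib}\bigr),
\]
where $w$ is a large multiple of a power of $1 + \lVert x \rVert^2$. The proof treats one chamber at a time. It does not refine the partition or examine how two chambers meet, and it uses no ideals, separation theorems, or lattice identities. Bounds that improve on \eqref{eq:old}, with $p = O(b^n)$ and $p' = b+1$, can be read off from the formula (Corollary~\ref{cor:eff}). These two statements recover both theorems of \cite{LL}. As a supplement, Theorem~\ref{thm:opt} shows that the best possible degree bound is $d$ for odd $d$ and $d+1$ for even $d \ge 2$.

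The ingredients are old. Representing $f$ by minorants, each exact on one piece, is the usual approach to the conjecture, as in \cite{Mahe, Ovchinnikov} and \cite[Lemma~4.1]{LL}. Our minorants are exact penalty functions, a standard tool in optimization \cite[Proposition~2.4.3]{Clarke}. The estimate behind them is an error bound in the spirit of Hoffman \cite{Hoffman}, and we obtain it by Robinson's device of moving toward a strictly feasible point \cite{Robinson}. What we add is the observation that, with a polynomial in place of the penalty constant, these ideas produce \eqref{eq:PB} on all of $\mathbb{R}^n$. None of the results just cited is assumed below.

\section{Splines and chambers}\label{sec:splines}

We use the terminology of \cite{LL} and write $\lVert \, \cdot \, \rVert$ for the Euclidean norm.

\begin{definition}[Partitions and chambers]
Let $\pi_1,\dots,\pi_b \in \mathbb{R}[x_1,\dots,x_n]$ have degree one. The \emph{hyperplane partition} that they induce has as its \emph{pieces} the nonempty sets of the form
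\[
\{x \in \mathbb{R}^n : \sgn \pi_j(x) = \theta_j, \; j = 1,\dots,b\}, \qquad \theta \in \{-1,0,1\}^b.
\]
The pieces of dimension $n$, which are those with every $\theta_j \ne 0$, are its \emph{chambers}.
\end{definition}

\begin{definition}[Splines]
A \emph{spline} of degree $d$ is a continuous function $f : \mathbb{R}^n \to \mathbb{R}$ that agrees with a polynomial of degree at most $d$ on each chamber of a hyperplane partition.
\end{definition}

The following notation stays fixed. The chambers are $\Pi_1,\dots,\Pi_m$, their closures are $V_1,\dots,V_m$, and $g_i$ is the polynomial that agrees with $f$ on $\Pi_i$. The union of the chambers is dense and $f$ is continuous, so
\[
\mathbb{R}^n = V_1 \cup \dots \cup V_m, \qquad f = g_i \ \text{ on } V_i.
\]
For each $i$, pick a point $a_i \in \Pi_i$ and set
\[
\ell_{i0} \coloneqq 0, \qquad \ell_{ij} \coloneqq \pi_j/\pi_j(a_i), \quad j = 1,\dots,b.
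\]
Then $\Pi_i$ is the set where $\ell_{i1},\dots,\ell_{ib}$ are all positive, and
\begin{equation}\label{eq:V}
V_i = \{x \in \mathbb{R}^n : \ell_{i1}(x) \ge 0, \dots, \ell_{ib}(x) \ge 0\}, \qquad \ell_{i1}(a_i) = \dots = \ell_{ib}(a_i) = 1.
\end{equation}
Indeed, if $x$ satisfies these weak inequalities, then $(1-t)x + ta_i \in \Pi_i$ for all $t \in (0,1]$.

\section{Direct proof}\label{sec:proof}

The idea is to walk from a point $x$ straight toward $a_i$. If $x$ violates the inequalities of $V_i$ by at most $\delta$, then we arrive in $V_i$ within time $\delta$. There $f - g_i$ vanishes, so its value at $x$ is at most $\delta$ times a bound on its derivative along the way.

\begin{theorem}[Explicit Pierce--Birkhoff for splines]\label{thm:main}
Let $f$ be a spline of degree $d$ and let $w(x) \coloneqq c\,(1+\lVert x \rVert^2)^{\lceil d/2 \rceil}$. If the constant $c > 0$ is large enough, then
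\begin{equation}\label{eq:main}
f = \max_{i=1,\dots,m} \, \min_{j=0,\dots,b} \, (g_i + w \ell_{ij}).
\end{equation}
\end{theorem}

\begin{proof}
For $i,k = 1,\dots,m$, the polynomial
\[
q_{ik}(x,t) \coloneqq \frac{\partial}{\partial t} \Bigl[ (g_k - g_i)\bigl((1-t)x + ta_i\bigr) \Bigr]
\]
has degree at most $d$ in $x$. Take $c$ to be at least the sum of the absolute values of the coefficients of $q_{ik}$, for every $i$ and $k$. Then $\lvert q_{ik}(x,t) \rvert \le w(x)$ for all $x \in \mathbb{R}^n$ and $t \in [0,1]$.

Fix $i$ and $x$, and put
\[
\delta \coloneqq -\min_{j=0,\dots,b} \ell_{ij}(x) \ge 0, \qquad \tau \coloneqq \frac{\delta}{1+\delta}, \qquad \gamma(t) \coloneqq (1-t)x + ta_i.
\]
By \eqref{eq:V} we have $\gamma(\tau) \in V_i$, because for $j = 1,\dots,b$,
\[
\ell_{ij}(\gamma(\tau)) = (1-\tau)\ell_{ij}(x) + \tau \ge -(1-\tau)\delta + \tau = 0.
\]
So the function $\varphi(t) \coloneqq (f - g_i)(\gamma(t))$ vanishes at $\tau$. Since the closed convex sets $V_1,\dots,V_m$ cover $\mathbb{R}^n$, we may subdivide $[0,\tau]$ into finitely many closed intervals, each mapped by $\gamma$ into a single $V_k$. On such an interval $\varphi$ is a polynomial in $t$ with derivative $q_{ik}(x,t)$. Applying the mean value theorem on each interval and adding, we get
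\begin{equation}\label{eq:key}
\lvert f(x) - g_i(x) \rvert = \lvert \varphi(0) - \varphi(\tau) \rvert \le \tau w(x) \le \delta w(x).
\end{equation}
Therefore
\[
\min_{j=0,\dots,b} \bigl(g_i(x) + w(x)\ell_{ij}(x)\bigr) = g_i(x) - \delta w(x) \le f(x).
\]
Equality holds if $x \in V_i$, as then $\delta = 0$ and $g_i(x) = f(x)$. Every $x$ lies in some $V_i$, so taking the maximum over $i$ gives \eqref{eq:main}.
\end{proof}

The proof uses only that $f = g_i$ on $V_i$ and that the $V_i$ cover $\mathbb{R}^n$ and have the form \eqref{eq:V}. Any closed convex polyhedron with an interior point $a_i$ has this form, with one inequality for each facet. Thus a spline given on a polyhedral subdivision of $\mathbb{R}^n$ need not be refined to a hyperplane partition first. The maximum may be taken over its own $n$-dimensional cells, and each minimum then has one more term than the cell has facets.

\section{Effective bounds}\label{sec:eff}

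To obtain bounds, we only have to inspect \eqref{eq:main}. A spline of degree zero is constant, so we assume $d \ge 1$.

\begin{corollary}[Effective Pierce--Birkhoff for splines]\label{cor:eff}
Let $f$ be a spline of degree $d$ on a partition of $\mathbb{R}^n$ by $b$ hyperplanes, with $m$ chambers. Then \eqref{eq:PB} holds with
\[
\deg f_{ij} \le 2\lceil d/2 \rceil + 1 \le 2d+1, \qquad p = m \le \sum_{k=0}^n \binom{b}{k}, \qquad p' = b+1.
\]
For fixed $n$ one may also take $p = p' = O(b^n)$. In particular, \eqref{eq:old} holds.
\end{corollary}

\begin{proof}
The degree bound and the values $p = m$ and $p' = b+1$ are those of \eqref{eq:main}. The bound on $m$ is classical \cite[Chapter~6]{Matousek}. A new hyperplane splits one chamber for each chamber that the earlier hyperplanes cut out on it. Hence the largest possible number $M(b,n)$ of chambers satisfies $M(b,n) \le M(b-1,n) + M(b-1,n-1)$, with $M(0,n) = M(b,0) = 1$, and the bound follows by induction. Finally, by repeating terms we can make both $p$ and $p'$ equal to $\max(m,b+1) = O(b^n)$.
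\end{proof}

This completes the proof of the two theorems of \cite{LL}. We end by finding the optimal degree. All it takes is to run the same argument in homogeneous coordinates, a standard device for splines that is also used in \cite{HX}.

\begin{theorem}[Optimal degree]\label{thm:opt}
Theorem~\ref{thm:main} remains true with $w(x) = c\,(1+\lVert x \rVert^2)^{\lfloor d/2 \rfloor}$. Hence Corollary~\ref{cor:eff} holds with
\[
\deg f_{ij} \le 2\lfloor d/2 \rfloor + 1 =
\begin{cases}
d & \text{if $d$ is odd},\\
d+1 & \text{if $d$ is even}.
\end{cases}
\]
For any $n, d \ge 1$, this bound cannot be lowered, however large $p$ and $p'$ are allowed to be.
\end{theorem}

\begin{proof}
We keep the notation in the proof of Theorem~\ref{thm:main}. It is enough to show that $\lvert f(x) - g_i(x) \rvert \le \delta w(x)$ for the new $w$. Let
\[
\psi(s) \coloneqq (1+s)^d \, \varphi\Bigl(\frac{s}{1+s}\Bigr), \qquad 0 \le s \le \delta,
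\]
so that $\psi(0) = f(x) - g_i(x)$ and $\psi(\delta) = 0$. The subdivision of $[0,\tau]$ gives a subdivision of $[0,\delta]$, on each interval of which $\psi(s)$ equals one of
\[
h_{ik}(x,s) \coloneqq (1+s)^d \, (g_k - g_i)\Bigl(\frac{x + sa_i}{1+s}\Bigr), \qquad k = 1,\dots,m.
\]
Each $h_{ik}$ is a linear combination of the polynomials $(1+s)^{d - \lvert \alpha \rvert}(x + sa_i)^\alpha$ over multi-indices with $\lvert \alpha \rvert \le d$. So $\partial h_{ik}/\partial s$ has total degree at most $d-1$ in $(x,s)$. As the $\ell_{ij}$ are affine, we have $0 \le s \le \delta \le c'(1+\lVert x \rVert^2)^{1/2}$ for a constant $c'$ independent of $x$ and $i$. It follows that, for a large enough constant $c$,
\[
\Bigl\lvert \frac{\partial h_{ik}}{\partial s}(x,s) \Bigr\rvert \le c\,(1+\lVert x \rVert^2)^{(d-1)/2} \le w(x)
\]
for all $i$, $k$, $x$, and $s \in [0,\delta]$. The mean value theorem now gives $\lvert \psi(0) \rvert \le \delta w(x)$, as required.

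For the lower bound, consider any representation \eqref{eq:PB} of the spline $f = x_1^{d-1}\lvert x_1 \rvert$. By restricting to the first coordinate axis, we may assume $n = 1$. The ordering of finitely many univariate polynomials is constant near $+\infty$, and likewise near $-\infty$. So there is an $i$ with $\min_j f_{ij}(x) = x^d$ for all large $x$, and one of the $f_{ij}$ is the polynomial $x^d$. This settles the case of odd $d$.

Let $d$ be even. For the same $i$ we have $\min_j f_{ij}(x) \le f(x) = -x^d$ when $x < 0$. Hence there is a $j$ with
\[
f_{ij}(x)/x^d \le -1 \ \text{ near } {-\infty}, \qquad f_{ij}(x)/x^d \ge 1 \ \text{ near } {+\infty}.
\]
If $\deg f_{ij} \le d$, this quotient would have the same limit at both ends. Thus $\deg f_{ij} \ge d+1$.
\end{proof}

\section{Conclusion}

Lai and Lim point out that their theorem, combined with \cite[Theorem~3.8]{LLL}, realizes every spline as a ReLU-activated transformer. Formula \eqref{eq:main} makes the max--min expression needed for this easy to write down. Besides the polynomial pieces and the hyperplanes, it requires only one point in each chamber and one constant $c$, which the proof of Theorem~\ref{thm:main} computes from these data.

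\end{document}
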